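\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,esint}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Dist}{{\rm D}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{{\left\| {#1} \right\|}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{klemma}[theorem]{Key Lemma}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A geometric characterization of the Sobolev boundedness\\ of Calder\'on-Zygmund operators on domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

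\begin{document}
\maketitle

\begin{abstract}
The $T(P)$ theorem of M. Prats and X. Tolsa reduces the boundedness of a Calder\'on-Zygmund operator in the Sobolev space $W^{n,p}(\Omega)$ to its behavior on polynomials. It does not say which domains pass this test.

We answer this question in the plane for every nonzero even real analytic homogeneous kernel, every Lipschitz domain, every $n\geq1$ and every $1<p<\infty$. The operator is bounded if and only if the slope of the boundary is a pointwise multiplier of the trace space $B^{n-1/p}_{p,p}$. In particular, the answer does not depend on the operator. This fails for some $C^\infty$ kernels. In $\R^d$ the multiplier condition is sufficient for all even smooth homogeneous kernels. It is necessary on all Lipschitz domains for a generic kernel, and on $C^1$ domains whenever the symbol is not constant on any great circle.
\end{abstract}

\section{Introduction}
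This article studies which Lipschitz domains have Sobolev spaces that are preserved by a given singular integral operator.

By an \emph{even Calder\'on-Zygmund operator} in $\R^d$, $d\geq2$, we mean a Fourier multiplier $T$ whose symbol $m:\R^d\setminus\{0\}\to\C$ is smooth, even and homogeneous of degree $0$. Equivalently,
$$Tf=cf+{\rm p.v.}\,K*f,$$
where the kernel $K$ is smooth away from the origin, even, homogeneous of degree $-d$, and has mean zero on the unit sphere. Its truncation to a domain $\Omega$ is $T_\Omega f=\chi_\Omega\,T(\chi_\Omega f)$. The basic example is the Beurling transform $B$, with kernel $-1/(\pi z^2)$, whose truncations govern the boundary regularity of quasiconformal mappings (see \cite{mov,cmo}). The restriction to even kernels is forced on $C^1$ domains, see Remark \ref{remodd}.

Mart\'i Prats and Xavier Tolsa obtained the following criterion, which extends a result of V\'ictor Cruz, Joan Mateu and Joan Orobitg \cite{cmo} and holds for a larger class of convolution operators.

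\begin{theorem*}[\cite{pt}]
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and $p>d$. Then $T_\Omega$ is bounded in $W^{n,p}(\Omega)$ if and only if $T_\Omega P\in W^{n,p}(\Omega)$ for all polynomials $P$ of degree less than $n$.
\end{theorem*}

For $p\leq d$ they gave a sufficient Carleson condition, which is necessary when $n=1$. Testing theorems on uniform domains were later proved by Prats and Saksman \cite{ps} for fractional smoothness, and by Di Plinio, Green and Wick \cite{dgw} for non-convolution operators. All these conditions involve the operator. Much less is known about their geometric meaning. The main result is due to Cruz and Tolsa (sufficiency) and Tolsa (necessity).

\begin{theorem*}[\cite{ct,tolsa}]
Let $1<p<\infty$ and let $\Omega\subset\C$ be a bounded Lipschitz domain with small enough Lipschitz constant. Then $B\chi_\Omega\in W^{1,p}(\Omega)$ if and only if the unit normal belongs to $B^{1-1/p}_{p,p}(\partial\Omega)$. For $p>2$ this is equivalent to the boundedness of $B_\Omega$ in $W^{1,p}(\Omega)$.
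\end{theorem*}

Prats \cite{prats} extended the sufficiency to $n\geq2$. As far as we know, no geometric characterization of the boundedness was available for $n\geq2$, for $p\leq d$, or for a general kernel.

The relevant class of domains turns out to be the one that Maz'ya and Shaposhnikova \cite{ms} introduced for elliptic boundary value problems. Near each of its points, placed at the origin, the boundary of a Lipschitz domain is the graph of a function $A:\R^{d-1}\to\R$. We say that $\Omega$ is of \emph{class $M^{n,p}$} if, for each boundary point, one can choose $A$ and a bump function $\varphi$ equal to $1$ near the origin so that
$$\varphi\,\nabla A\ \mbox{ is a pointwise multiplier of }B^{n-1/p}_{p,p}(\R^{d-1}).$$
We say that $\Omega$ is of \emph{class $B^{n,p}$} if, instead, $\varphi\,\nabla A$ belongs to that Besov space. Lemma \ref{lemmult} describes both classes in terms of Jones' $\beta$-numbers.

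\begin{theorem}\label{theoplane}
Let $T$ be an even Calder\'on-Zygmund operator in the plane whose kernel is real analytic away from the origin and not identically zero. Let $\Omega$ be a bounded Lipschitz domain, $n\geq1$ and $1<p<\infty$. The following are equivalent:
\begin{enumerate}[a)]
\item $T_\Omega$ is bounded in $W^{n,p}(\Omega)$.
\item $\int_\Omega|f|^p\,|\nabla^nT\chi_\Omega|^p\,dx\leq C\norm{f}_{W^{n,p}(\Omega)}^p$ for every $f\in W^{n,p}(\Omega)$.
\item $\Omega$ is of class $M^{n,p}$.
\end{enumerate}
\end{theorem}

No smallness is assumed on the Lipschitz constant or on the multiplier norm. In any dimension we have the next result.

\begin{theorem}\label{theospace}
Let $d\geq2$. For every even Calder\'on-Zygmund operator $T$ in $\R^d$, every bounded Lipschitz domain, $n\geq1$ and $1<p<\infty$, condition c) implies a) and b). The three conditions are equivalent, for all $n$ and $p$, in each of the following cases.
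\begin{enumerate}[1.]
\item The symbol of $T$ is not constant on any great circle, and $\Omega$ is $C^1$ or has Lipschitz constant smaller than some $L_0(T)>0$.
\item The Lipschitz domain $\Omega$ is arbitrary, and the symbol of $T$ belongs to a certain dense $G_\delta$ subset, depending only on $d$, of the even functions in $C^\infty(S^{d-1})$.
\end{enumerate}
\end{theorem}

Thus a Lipschitz domain in $\R^d$ is of class $M^{n,p}$ exactly when all the even Calder\'on-Zygmund operators are bounded in $W^{n,p}(\Omega)$, and a single typical operator decides the matter for all the others. The same proof solves the underlying free boundary problem.

\begin{theorem}\label{theobesov}
Let $T$ and $\Omega$ be as in Theorem \ref{theoplane}, or as in one of the two cases of Theorem \ref{theospace}. Then $T\chi_\Omega\in W^{n,p}(\Omega)$ if and only if $\Omega$ is of class $B^{n,p}$. If $np>d$, this is also equivalent to the boundedness of $T_\Omega$ in $W^{n,p}(\Omega)$.
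\end{theorem}

So for these operators the $T(P)$ theorem becomes a $T(1)$ theorem, valid in the whole range $np>d$.

\begin{example}\label{excone}
Suppose that $\partial\Omega$ is smooth except at one point, near which $A(x')=|x'|$. The function $x'/|x|$ extends $\nabla A$ to the half-space and its derivatives of order $n$ are $O(|x|^{-n})$. By Hardy's inequality and Theorem \ref{theoms} below, $\Omega$ is of class $M^{n,p}$ if $np<d$. If $np\geq d$ it is not even of class $B^{n,p}$, because the cubes touching the vertex make the series in Lemma \ref{lemmult} diverge.
\end{example}

\begin{example}\label{excounter}
Theorem \ref{theoplane} is false for $C^\infty$ kernels, so the word ``generic'' cannot be removed from the second case of Theorem \ref{theospace}. Let $\mathcal C=\{x_2>|x_1|\}$ and take a kernel $K\not\equiv0$ which vanishes on $\pm\mathcal C$. For $x\in\mathcal C$, the gradient $\nabla T\chi_{\mathcal C}(x)$ is a combination of the integrals $\int_0^\infty K(x-tv)\,dt$ with $v=(\pm1,1)$. The integrands vanish for $t<0$, and $K$ has integral zero on every line missing the origin (Lemma \ref{lemkernels}). Hence $\nabla T\chi_{\mathcal C}=0$ in $\mathcal C$. For the planar domain of Example \ref{excone} it follows that $\nabla T\chi_\Omega$ is bounded. By Lemma \ref{lemtaylor}, $T_\Omega$ is bounded in $W^{1,p}(\Omega)$ for all $1<p<\infty$ in spite of the corner.
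\end{example}

The proofs have two parts. The Key Lemma compares $\nabla^nT\chi_\Omega$ pointwise with the $\beta$-numbers of the boundary, provided that half-spaces are the only Lipschitz epigraphs in which $T\chi_\Omega$ is constant. Its upper bound follows the idea in \cite{ct,prats} of approximating the boundary by polynomial graphs. Its lower bound is a compactness argument of the kind usual in free boundary regularity. The second part is the classification of those epigraphs. For the Beurling transform this is contained in Sakai's work on null quadrature domains \cite{sakai}. For a general kernel there is no differential equation and no maximum principle. In the plane we use instead a Mellin transform along a cone, together with an argument in the spirit of Douglas, Shapiro and Shields \cite{dss}. In $\R^d$ we perturb the symbol by an oscillating term which carries information from the boundary into a cone.

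The paper is organized as follows. Sections \ref{secpreli} and \ref{secwhitney} contain the preliminaries. In Section \ref{secpoly} we approximate the boundary by polynomials, and in Section \ref{seckey} we prove the Key Lemma. The classification is carried out in Sections \ref{secplane} and \ref{secgeneric}. Section \ref{seccarleson} relates $\beta$-numbers, Carleson measures and multipliers. The three theorems are proved in Section \ref{secproof}, and Section \ref{secfinal} collects some remarks and open problems.

\section{Notation and well-known facts}\label{secpreli}
We write $x=(x',x_d)\in\R^{d-1}\times\R$. The Hardy-Littlewood maximal operator is denoted by $M$, and $\mathcal P^n$ is the space of polynomials of degree at most $n$.

A \emph{special $L$-Lipschitz domain} is a set which, in some orthonormal coordinates, has the form $\Omega_A=\{x_d>A(x')\}$ with $\norm{\nabla A}_\infty\leq L$. A bounded domain $\Omega$ is \emph{$L$-Lipschitz} if each boundary point has a \emph{window}: placing the point at the origin, $\Omega\cap B(0,R)=\Omega_A\cap B(0,R)$ for some $R>0$ and some special $L$-Lipschitz domain $\Omega_A$. In both cases $\delta(x)=\dist(x,\partial\Omega)$ satisfies $\int_{B(x,r)}\delta^{-\theta}\lesssim r^{d-\theta}$ for $0\leq\theta<1$. Summing over annuli,
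\begin{equation}\label{eqdelta}
\int_{B(x,r)}\frac{\delta(z)^{-\theta}}{|x-z|^{d-1}}\,dz\lesssim r^{1-\theta}\qquad\mbox{for all }x\in\R^d,\ r>0.
\end{equation}
We will use that Lipschitz domains admit a bounded extension operator $W^{n,p}(\Omega)\to W^{n,p}(\R^d)$ (see \cite[Chapter VI]{stein}), and that $\norm{f}_{W^{n,p}(\Omega)}\approx\norm{f}_{L^p(\Omega)}+\norm{\nabla^nf}_{L^p(\Omega)}$.

The space $B^{n-1/p}_{p,p}(\R^{d-1})$ consists of the traces of $W^{n,p}(\R^d_+)$. Its multipliers are described as follows.

\begin{theorem}[{\cite[Chapters 2, 8 and 9]{ms}}]\label{theoms}
Let $1<p<\infty$. A function is a pointwise multiplier of $B^{n-1/p}_{p,p}(\R^{d-1})$ if and only if it is the trace of a pointwise multiplier of $W^{n,p}(\R^d_+)$. The latter are the bounded functions $G\in W^{n,p}_{loc}(\R^d_+)$ such that $\norm{f\,\nabla^nG}_{L^p(\R^d_+)}\leq C\norm{f}_{W^{n,p}(\R^d_+)}$ for all $f$.
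\end{theorem}

For an integer $j\geq0$, consider the smooth symbols on $\R^d\setminus\{0\}$ such that $m(t\xi)=t^jm(\xi)$ for all \emph{real} $t\neq0$. Let $\HH_j$ be the set of restrictions to $\R^d\setminus\{0\}$ of their inverse Fourier transforms. These are smooth functions, homogeneous of degree $-d-j$, and $K\in\HH_0$.

\begin{lemma}\label{lemkernels}
The class $\HH_j$ is invariant under invertible linear changes of variables. Let $H\in\HH_j$ have symbol $m$. Then $\partial_iH\in\HH_{j+1}$ and, if $j\geq1$, $x_iH\in\HH_{j-1}$. For each $\xi'\in\R^{d-1}$, the function $t\mapsto\widehat{H(\cdot,t)}(\xi')$ agrees on $t\neq0$ with the inverse Fourier transform of $m(\xi',\cdot)$. In particular, $H$ has integral zero on every hyperplane missing the origin.
\end{lemma}
\begin{proof}
The first assertions are read off from the symbols. The identity for the partial Fourier transform holds in the sense of distributions in $(\xi',t)$, and both sides are continuous in $\xi'$. Finally, $m(0,s)=cs^j$ has inverse Fourier transform supported at $t=0$.
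\end{proof}

If $H\in\HH_j$, $j\geq1$ and $x\in\Omega$, then $H*\chi_{\Omega^c}(x)$ converges absolutely and is $O(\delta(x)^{-j})$. For unbounded $\Omega$ the function $T\chi_\Omega\in BMO$ is defined modulo constants. In all cases
\begin{equation}\label{eqderiv}
D^\sigma T\chi_\Omega=-D^\sigma K*\chi_{\Omega^c}\quad\mbox{in }\Omega,\qquad|\sigma|\geq1.
\end{equation}

\section{Whitney regions and $\beta$-numbers}\label{secwhitney}
In Sections \ref{secwhitney} to \ref{seckey}, $\Omega=\Omega_A$ is a special $L$-Lipschitz domain and $n\geq1$ is fixed. Cubes are dyadic cubes of $\R^{d-1}$, and $\ell(Q)$ is the side-length of $Q$. The \emph{Whitney regions}
$$W_Q=\{x:\ x'\in Q,\ \ \ell(Q)<x_d-A(x')\leq2\ell(Q)\}$$
form a partition of $\Omega$. Each one has volume $\ell(Q)^d$, and $\delta\approx\ell(Q)$ on it. We want to compare the coefficients
$$\alpha(Q)=\ell(Q)^n\fint_{W_Q}|\nabla^nT\chi_\Omega|\,dx\qquad\mbox{and}\qquad\beta(Q)=\inf_{P\in\mathcal P^n}\frac1{\ell(Q)^d}\int_{3Q}|A-P|\,dx'.$$
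Both are bounded, and $\beta\lesssim L$. The second ones are the higher order $\beta$-numbers used in \cite{dorronsoro,prats}.

As in \cite{pt}, the \emph{long distance} is $\Dist(Q,S)=\ell(Q)+\ell(S)+\dist(Q,S)$. For $a,b>0$ and a nonnegative sequence $e$ indexed by the cubes, set
$$\KK_{a,b}\,e(Q)=\sum_S\frac{\ell(Q)^a\,\ell(S)^{d-1+b}}{\Dist(Q,S)^{d-1+a+b}}\,e(S).$$
Clearly $e\lesssim\KK_{a,b}\,e$. These are almost diagonal operators in the sense of Frazier and Jawerth \cite{fj}, and the next lemma is a case of their composition rule.

\begin{lemma}\label{lemcomp}
We have $\KK_{a,b}1\lesssim1$. If $0<a'<a$ and $0<b'<b$, then $\KK_{a',b'}\KK_{a,b}\,e\lesssim\KK_{a',b'}\,e$.
\end{lemma}
\begin{proof}
For $c>0$, counting the cubes of each size gives
\begin{equation}\label{eqcount}
\sum_{S:\,\Dist(Q,S)\leq t}\ell(S)^{d-1+c}\lesssim t^{d-1+c}.
\end{equation}
The first claim follows by summing over dyadic $t\geq\ell(Q)$. For the second one, fix $Q$ and $R$ and write $D=\Dist(Q,R)$. We need
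$$\sum_S\frac{\ell(S)^{d-1+a+b'}}{\Dist(Q,S)^{d-1+a'+b'}\,\Dist(S,R)^{d-1+a+b}}\lesssim\frac{\ell(R)^{b'-b}}{D^{d-1+a'+b'}}.$$
If $\Dist(S,R)\leq cD$ with $c$ small, then $\Dist(Q,S)\gtrsim D$, and \eqref{eqcount} centered at $R$ gives this bound. For the other cubes $\Dist(S,R)\gtrsim D+\Dist(Q,S)$. By \eqref{eqcount} they contribute at most a constant times $\sum_{t\ \rm dyadic}t^{a-a'}(D+t)^{-(d-1+a+b)}\lesssim D^{-(d-1+a'+b)}$, which suffices because $\ell(R)\leq D$.
\end{proof}

From now on we fix
\begin{equation}\label{eqab}
n-1<a'<a<n,\qquad0<b'<b<1,\qquad\KK=\KK_{a,b},\qquad\KK'=\KK_{a',b'}.
\end{equation}

\section{Approximating polynomials}\label{secpoly}
We start with smooth graphs. The next lemma is a form of the classical transmission property (see \cite{boutet}).

\begin{lemma}\label{lemsmooth}
Let $H\in\HH_j$ with $1\leq j\leq n$, and assume that $|\nabla^i\widetilde A|\lesssim\rho^{1-i}$ for $1\leq i\leq2n+1$. Then $|H*\chi_{\widetilde\Omega^c}|\lesssim\rho^{-j}$ in $\widetilde\Omega=\Omega_{\widetilde A}$.
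\end{lemma}
\begin{proof}
By scaling, assume $\rho=1$. Fix $x\in\widetilde\Omega$, let $t_0=x_d-\widetilde A(x')>0$, and put
$$q(z')=\widetilde A(x'-z')-\widetilde A(x')+\nabla\widetilde A(x')\cdot z',\qquad H_1(z',t)=H(z',t+\nabla\widetilde A(x')\cdot z').$$
Then $H_1\in\HH_j$, $|q(z')|\lesssim\min\{|z'|,|z'|^2\}$ and
$$H*\chi_{\widetilde\Omega^c}(x)=\int_{t_0}^\infty\int_{\R^{d-1}}H_1(z',t-q(z'))\,dz'\,dt.$$
Write $z=(z',t)$. Since $|(z',t-\theta q(z'))|\approx|z|$ for $0\leq\theta\leq1$, only the region $|z'|<1$, $t<1$ needs to be considered. There we expand $H_1$ to order $j$ in the last variable, and each power $q^k$ to order $j+k$ at the origin. This gives
$$H_1(z',t-q(z'))=\sum_{k\leq j}\ \sum_{|\mu|\leq j+k}c_{k,\mu}\,(z')^\mu\,\partial_d^kH_1(z)+O(|z|^{1-d})$$
with bounded coefficients. The error is integrable. Each term of the sum belongs to $\HH_{j+k-|\mu|}$. By Lemma \ref{lemkernels}, for fixed $t$ its integral over $|z'|<1$ is minus its integral over $|z'|\geq1$, which is bounded.
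\end{proof}

The coefficients $\alpha$ and $\beta$ are invariant under translations and dilations, if these are also applied to the dyadic grid. So, when dealing with a single cube, we may assume that it is \emph{normalized}, meaning that $Q=[0,1)^{d-1}$ and $A(0)=0$.

\begin{lemma}\label{lemapprox}
Let $Q$ be normalized, assume that $\ve=\KK\beta(Q)\in(0,1]$ and let $\rho=\ve^{-1/a}$. There is a function $\widetilde A$ as in Lemma \ref{lemsmooth} which agrees with a polynomial of $\mathcal P^n$ in $B(0,\rho)$ and satisfies
\begin{equation}\label{eqapprox}
\int_{B(0,r)}|A-\widetilde A|\,dx'\lesssim r^d\min\{1,\ve r^a\}\qquad\mbox{for }r\geq1.
\end{equation}
\end{lemma}
\begin{proof}
Let $Q_k\supset Q$ have side-length $2^k$, and let $P_k$ attain the infimum in $\beta(Q_k)$. Since $\beta(Q_k)\lesssim\ve2^{ka}$, the equivalence of norms in $\mathcal P^n$ gives $|\nabla^i(P_{k+1}-P_k)(0)|\lesssim\ve2^{k(1+a-i)}$ for $0\leq i\leq n$. All the exponents $1+a-i$ are positive, so
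$$|\nabla^i(P_k-P_0)(0)|\lesssim\ve2^{k(1+a-i)}.$$
It follows that $\int_{B(0,r)}|A-P_0|\lesssim\ve r^{d+a}$ for $r\geq1$. As $A$ is Lipschitz, we also have $|\nabla^iP_k(0)|\lesssim2^{k(1-i)}$. Taking $2^k\approx\rho$ we get $|\nabla^iP_0(0)|\lesssim\rho^{1-i}$. Now let $\widetilde A=\varphi(\cdot/\rho)P_0$, where $\varphi$ is a bump function equal to $1$ on $B(0,1)$. For $r\geq\rho$, both $A$ and $\widetilde A$ are $O(r)$ on $B(0,r)$, which completes \eqref{eqapprox}.
\end{proof}

Since $A-\widetilde A$ is Lipschitz, \eqref{eqapprox} shows that it tends to $0$ uniformly on bounded sets as $\ve\to0$.

\begin{lemma}\label{lemupper}
If $H\in\HH_j$ with $1\leq j\leq n$, then
$$|H*\chi_{\Omega^c}(x)|\lesssim\left(\frac{\KK\beta(Q)}{\ell(Q)^n}\right)^{j/n}\qquad\mbox{for }x\in W_Q.$$
In particular, $\alpha\lesssim\KK\beta$.
\end{lemma}
\begin{proof}
Normalize $Q$ and let $\ve=\KK\beta(Q)$. The left-hand side is bounded, so we may assume that $\ve$ is small. If $\ve=0$, then $A$ is a Lipschitz polynomial, hence affine, and Lemma \ref{lemkernels} applies. Otherwise take $\widetilde A$ from Lemma \ref{lemapprox}. Then $x\in\widetilde\Omega$, and $|x-y|\gtrsim1+|y'|$ for $y$ in the symmetric difference of $\Omega$ and $\widetilde\Omega$. By Lemma \ref{lemsmooth} and \eqref{eqapprox},
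$$|H*\chi_{\Omega^c}(x)|\lesssim\rho^{-j}+\sum_{k\geq0}2^{-kj}\min\{1,\ve2^{ka}\}.$$
For $j=n>a$ this is $O(\ve)$. For $j\leq n-1<a$ it is $O(\ve^{j/a})$, and $\ve^{j/a}\leq\ve^{j/n}$.
\end{proof}

\section{The Key Lemma}\label{seckey}
\begin{definition}
We say that $T$ is \emph{$L$-rigid} if half-spaces are the only special $L$-Lipschitz domains $\Omega$ such that $\nabla T\chi_\Omega=0$ in $\Omega$. It is \emph{rigid} if this holds for every $L$. We say that $T$ is \emph{nondegenerate} if its symbol is not constant on any great circle.
\end{definition}

\begin{klemma}\label{lemkey}
If $T$ is $L$-rigid, then for every special $L$-Lipschitz domain and every cube $Q$,
$$\KK'\beta(Q)\approx\KK'\alpha(Q),$$
with constants depending only on $T$, $L$, $n$ and the exponents in \eqref{eqab}.
\end{klemma}

First we solve the linearized problem.

\begin{lemma}\label{lemliouville}
Let $T$ be nondegenerate and $A_0$ affine. Let $h$ be a real function with $\int_{B(0,r)}|h|\lesssim r^{d+a}$ for $r\geq1$. If
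$$\int_{\R^{d-1}}\nabla^nK\big(x-(y',A_0(y'))\big)\,h(y')\,dy'=0\qquad\mbox{for all }x\in\Omega_{A_0},$$
then $h\in\mathcal P^n$.
\end{lemma}
\begin{proof}
The integral converges absolutely because $a<n$. Nondegeneracy is invariant under linear changes of variables, so we may assume $A_0=0$.

Let $\xi'\neq0$, and suppose that $\widehat{K(\cdot,t)}(\xi')\neq0$ for some $t>0$. Choose $i<d$ with $\xi_i\neq0$ and set $k=\partial_i^nK(\cdot,t)$. Then $k*h=0$, and $\widehat k$ is smooth and nonzero near $\xi'$. Every Schwartz function $\psi$ with spectrum close to $\xi'$ can be written as $\psi_1*k$ with $\psi_1$ in the Schwartz class, so $\psi*h=0$ by Fubini's theorem. Thus $\xi'\notin\supp\,\widehat h$.

Since $h$ is real, $\supp\,\widehat h$ is symmetric. So if $0\neq\xi'\in\supp\,\widehat h$, then $\widehat{K(\cdot,t)}(\pm\xi')=0$ for all $t>0$. As $K$ is even, $\widehat{K(\cdot,t)}(\xi')=0$ for all $t\neq0$. By Lemma \ref{lemkernels} the bounded function $m(\xi',\cdot)$ is a polynomial, hence constant, which contradicts the nondegeneracy. Therefore $h$ is a polynomial, and its degree is at most $1+a<n+1$.
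\end{proof}

\begin{lemma}\label{lemflat}
Let $T$ be nondegenerate and $L,\eta>0$. There is $\ve_0>0$ such that, for every special $L$-Lipschitz domain and every cube with $\KK\beta(Q)\leq\ve_0$,
$$\beta(Q)\leq\ve_0^{-1}\,\KK\alpha(Q)+\eta\,\KK\beta(Q).$$
\end{lemma}
\begin{proof}
Otherwise there are domains $\Omega_k=\Omega_{A_k}$ such that, with $Q$ normalized,
\begin{equation}\label{eqcontra}
0<\ve_k:=\KK\beta_k(Q)\to0,\qquad\KK\alpha_k(Q)=o(\ve_k),\qquad\beta_k(Q)>\eta\ve_k.
\end{equation}
We work in the coordinates of $\Omega_k$, where the kernel becomes a rotation $K_k$ of $K$. Passing to a subsequence, $K_k$ converges to a rotation of $K$, which we call $K$ again, and $A_k\to A_0$ locally uniformly. Let $\widetilde A_k$ and $\rho_k\to\infty$ be given by Lemma \ref{lemapprox}. Then $\widetilde A_k\to A_0$ too, so $A_0$ is affine. The functions $h_k=(A_k-\widetilde A_k)/\ve_k$ satisfy
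\begin{equation}\label{eqgrowth}
\int_{B(0,r)}|h_k|\lesssim r^{d+a}\qquad\mbox{for }r\geq1.
\end{equation}

We claim that $\{h_k\}$ is precompact in $L^1_{loc}$. Fix $r$, and let $k$ be so large that $\widetilde A_k$ is a polynomial of $\mathcal P^n$ on a large neighborhood of $B(0,r)$. Consider the cubes $S$ of a given side-length $t\leq1$ which meet $B(0,r)$. By the definition of $\KK$ we have $\sum_St^{d-1+b}\beta_k(S)\leq C_r\ve_k$. Hence the distance in $L^1(B(0,r))$ from $h_k$ to the functions which belong to $\mathcal P^n$ on each $S$ is at most $\ve_k^{-1}\sum_St^d\beta_k(S)\leq C_rt^{1-b}$. These functions form a finite-dimensional space and $b<1$, so the claim follows. We may thus assume that $h_k\to h$ in $L^1_{loc}$. By \eqref{eqcontra},
\begin{equation}\label{eqnotpoly}
\inf_{P\in\mathcal P^n}\int_{3Q}|h-P|\geq\eta.
\end{equation}

For $x$ in a compact set $E\subset\Omega_{A_0}$ and $k$ large, \eqref{eqderiv} gives
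$$\frac{\nabla^nT\chi_{\widetilde\Omega_k}(x)-\nabla^nT\chi_{\Omega_k}(x)}{\ve_k}=\int h_k(y')\int_0^1\nabla^nK_k\big(x-(y',\widetilde A_k(y')+\theta\ve_kh_k(y'))\big)\,d\theta\,dy'.$$
The inner integral is $O((1+|y'|)^{-d-n})$, so the tails are uniformly small by \eqref{eqgrowth}. Therefore the right-hand side converges uniformly on $E$ to the integral in Lemma \ref{lemliouville}. The left-hand side tends to $0$ in $L^1(E)$. Indeed, $|\nabla^nT\chi_{\widetilde\Omega_k}|\lesssim\rho_k^{-n}=\ve_k^{n/a}=o(\ve_k)$ by Lemma \ref{lemsmooth}, and $\int_E|\nabla^nT\chi_{\Omega_k}|\leq C_E\,\KK\alpha_k(Q)=o(\ve_k)$. So $h\in\mathcal P^n$ by Lemma \ref{lemliouville}, which contradicts \eqref{eqnotpoly}.
\end{proof}

\begin{propo}\label{propoflat}
The operator $T$ is $L$-rigid for some $L>0$ if and only if it is nondegenerate.
\end{propo}
\begin{proof}
Let $T$ be nondegenerate. Apply Lemma \ref{lemflat} with $n=1$, Lipschitz constant $1$, and $\eta$ so small that $\eta\,\KK1\leq1/2$. If $L\leq1$ is small enough, then $\KK\beta\leq CL\leq\ve_0$ for all cubes. So $\alpha\equiv0$ implies $\sup\beta\leq\frac12\sup\beta$, and $A$ is affine.

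Conversely, suppose that $m=c$ on the plane spanned by the first and last coordinate axes, and let $A$ depend only on $x_1$. Then $\chi_\Omega$ depends only on $(x_1,x_d)$, so $T\chi_\Omega=c\chi_\Omega$ modulo constants. Hence $T$ is not $L$-rigid for any $L>0$.
\end{proof}

\begin{proof}[Proof of the Key Lemma]
Lemmas \ref{lemupper} and \ref{lemcomp} give $\KK'\alpha\lesssim\KK'\beta$. For the converse, we claim that for each $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{eqonestep}
\beta\leq C_\eta\,\KK\alpha+\eta\,\KK\beta.
\end{equation}
By Proposition \ref{propoflat} and Lemma \ref{lemflat}, we only need to consider cubes with $\KK\beta(Q)>\ve_0$. If \eqref{eqonestep} failed for them, there would be domains $\Omega_{A_k}$ with $\beta_k(Q)\geq\eta\ve_0$ and $\KK\alpha_k(Q)\to0$, where $Q$ is normalized. A subsequence of $A_k$ converges locally uniformly to an $L$-Lipschitz function $A$ which is not affine. By \eqref{eqderiv} and dominated convergence, $\nabla^nT\chi_{\Omega_A}=0$ in $\Omega_A$. Thus $\nabla T\chi_{\Omega_A}$ is a polynomial in $\Omega_A$. It is $O(1/\delta)$, so it tends to zero at infinity in a cone, and therefore it vanishes. This contradicts the rigidity and proves \eqref{eqonestep}.

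Applying $\KK'$ to \eqref{eqonestep} and using Lemma \ref{lemcomp}, we get $\KK'\beta\leq CC_\eta\,\KK'\alpha+C\eta\,\KK'\beta$. Since $\beta$ is bounded, $\KK'\beta$ is finite, and for $\eta$ small the last term can be absorbed.
\end{proof}

\section{Analytic kernels in the plane}\label{secplane}
\begin{propo}\label{propoplane}
Every even Calder\'on-Zygmund operator in the plane with a real analytic kernel $K\not\equiv0$ is rigid.
\end{propo}
\begin{proof}
Let $\Omega=\{x+iy:y>A(x)\}$ be a special $L$-Lipschitz domain in which $\nabla T\chi_\Omega=0$. We translate it so that $A(0)=-1$. The derivative $\partial_y\chi_\Omega$ is the image $\mu$ of the Lebesgue measure under $x\mapsto x+iA(x)$, and
\begin{equation}\label{eqKmu}
K*\mu=0\qquad\mbox{in }\Omega.
\end{equation}

\emph{Step 1. Decomposition of the kernel.} Expanding $K$ in Fourier series on the unit circle, we get $K=K_1+K_2$, where
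$$K_1(z)=\sum_{k\geq0}c_k\frac{\bar z^k}{z^{k+2}},\qquad K_2(z)=\sum_{k\geq0}c_k'\frac{z^k}{\bar z^{k+2}},$$
and the coefficients decay exponentially. Replacing $K$ by $\overline K$ if necessary, we may assume that $K_1\not\equiv0$. The function $\kappa(\lambda)=\sum_{k\geq0}\frac{c_k}{k+1}\lambda^{-k-1}$ is holomorphic for $|\lambda|>r_0$, with some $r_0<1$. It vanishes at infinity but not identically. For $|\lambda|<1$ let $\Lambda_\lambda z=z-\lambda\bar z$, which is an invertible real linear map. Since $(\Lambda_\lambda z)^{-2}=\sum_k(k+1)\lambda^k\bar z^kz^{-k-2}$, for a fixed $r\in(r_0,1)$ we have
$$K_1*\mu(z)=\frac1{2\pi i}\int_{|\lambda|=r}\kappa(\lambda)\,G_\lambda(\Lambda_\lambda z)\,d\lambda,\qquad\mbox{where }G_\lambda(\zeta)=\int\frac{d\mu(w)}{(\zeta-\Lambda_\lambda w)^2}.$$
The function $G_\lambda$ is holomorphic in $\Lambda_\lambda\Omega$.

\emph{Step 2. The Mellin transform.} Consider the cone $\mathcal C=\{y>2L|x|\}=\{te^{i\theta}:t>0,\ \theta\in I\}\subset\Omega$. For $z\in\mathcal C$ and $w\in\partial\Omega$ we have $|z-w|\gtrsim1+|z|+|w|$. Hence $|G_\lambda(\Lambda_\lambda z)|\lesssim(1+|z|)^{-1}$ in $\mathcal C$, locally uniformly in $\lambda$. So, for $0<{\rm Re}\,s<1$, the integral $\int_0^\infty G_\lambda(t\zeta)\,t^{s-1}dt$ defines a holomorphic function of $\zeta$ in the sector $\Lambda_\lambda\mathcal C$. It is homogeneous of degree $-s$, so it is a constant multiple of $\zeta^{-s}$. Taking $\zeta=\Lambda_\lambda e^{i\theta}=e^{i\theta}(1-\lambda e^{-2i\theta})$, we obtain
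\begin{equation}\label{eqmellin}
\int_0^\infty G_\lambda(t\Lambda_\lambda e^{i\theta})\,t^{s-1}dt=F_s(\lambda)\,e^{-is\theta}(1-\lambda e^{-2i\theta})^{-s}\qquad\mbox{for }\theta\in I,
\end{equation}
with $F_s(\lambda)$ independent of $\theta$. Fixing $\theta$, we see that $F_s$ is holomorphic in the unit disk. Therefore
$$\int_0^\infty K_1*\mu(te^{i\theta})\,t^{s-1}dt=e^{-is\theta}u_1(\theta),\qquad u_1(\theta)=\frac1{2\pi i}\int_{|\lambda|=r}\frac{\kappa(\lambda)F_s(\lambda)}{(1-\lambda e^{-2i\theta})^{s}}\,d\lambda.$$
The identity holds only for $\theta\in I$, but $u_1$ is real analytic and $\pi$-periodic on the whole real line, because $r<1$. The same argument, applied to $\overline{K_2}$ and $\bar s$, shows that the corresponding integral for $K_2$ equals $e^{is\theta}u_2(\theta)$, with $u_2$ real analytic and $\pi$-periodic.

By \eqref{eqKmu}, $e^{-is\theta}u_1+e^{is\theta}u_2$ vanishes on $I$, and so on $\R$. Replacing $\theta$ by $\theta+\pi$ multiplies the two terms by the distinct numbers $e^{\mp i\pi s}$. Hence $u_1\equiv0$. No Taylor coefficient of $(1-v)^{-s}$ at $v=0$ vanishes, so the Fourier coefficients of $u_1$ give
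$$\int_{|\lambda|=r}\kappa(\lambda)F_s(\lambda)\lambda^k\,d\lambda=0\qquad\mbox{for all }k\geq0.$$
That is, for every $s$ in the strip, $\kappa F_s$ extends holomorphically to the unit disk.

\emph{Step 3. A common zero.} There is $\lambda_0$ in the unit disk such that $F_s(\lambda_0)=0$ for all $s$. This is trivial if all the functions $F_s$ vanish identically. Otherwise, by Step 2, $\kappa$ extends to a meromorphic function on the Riemann sphere. It is not constant, so it has a pole $\lambda_0$, with $|\lambda_0|\leq r_0$. Every $F_s$ must vanish there.

By \eqref{eqmellin} and the injectivity of the Mellin transform, $G_{\lambda_0}$ vanishes on a ray, and hence in all of $\Lambda_{\lambda_0}\Omega$.

\emph{Step 4. Conclusion.} The curve $\Gamma=\Lambda_{\lambda_0}\partial\Omega$ is a rotated Lipschitz graph, parameterized by $w(x)=(1-\lambda_0)x+i(1+\lambda_0)A(x)$. Define $g$ on $\Gamma$ by $g(w(x))=1/w'(x)$. It takes values in the compact arc
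$$\gamma=\big\{\big((1-\lambda_0)+i(1+\lambda_0)t\big)^{-1}:\ |t|\leq L\big\}.$$
The function
$$\Phi(\zeta)=\frac{\zeta}{2\pi i}\int_\Gamma\frac{g(w)\,dw}{w\,(\zeta-w)}$$
satisfies $\Phi(0)=0$ and $\Phi'=-G_{\lambda_0}/(2\pi i)$, so it vanishes in $\Lambda_{\lambda_0}\Omega$. Let $D$ be the other component of $\C\setminus\Gamma$. By the Plemelj formula, $\Phi$ has nontangential limit $g$ from $D$ almost everywhere. Moreover $\Phi(\zeta)/\zeta$ is the Cauchy integral of a function in $L^2(\Gamma)$, so it belongs to the Smirnov space $E^2(D)$ by \cite{cmm}. Since $D$ is a Smirnov domain and $g$ is bounded, Smirnov's theorem shows that $\Phi$ is bounded in $D$ (see \cite[Chapters 2 and 10]{duren}). Then $|q\circ\Phi|\leq\max_\gamma|q|$ in $D$ for every polynomial $q$. As $\C\setminus\gamma$ is connected, Runge's theorem gives $\Phi(D)\subset\gamma$. By the open mapping theorem $\Phi$ is constant in $D$. So $g$ is constant and $A$ is affine.
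\end{proof}

\section{Generic kernels}\label{secgeneric}
Let $\mathcal E$ be the Fr\'echet space of even functions in $C^\infty(S^{d-1})$, extended by homogeneity. The proof below works for real-valued as well as for complex-valued symbols.

\begin{propo}\label{propogeneric}
The symbols of the rigid operators contain a dense $G_\delta$ subset of $\mathcal E$.
\end{propo}
\begin{proof}
Fix $L$. The special $L$-Lipschitz domains with $0\in\partial\Omega$ are parameterized by the pairs formed by an orthogonal matrix and an $L$-Lipschitz function with $A(0)=0$. With locally uniform convergence this is a compact metric space. Given a compact subset $\mathcal F$, let $\mathcal E(\mathcal F)$ be the set of symbols for which $\nabla T\chi_\Omega=0$ in $\Omega$ for some $\Omega\in\mathcal F$. It is closed, by \eqref{eqderiv}. We will show that every domain other than a half-space has a compact neighborhood $\mathcal F$ such that $\mathcal E(\mathcal F)$ has empty interior. Countably many such neighborhoods cover all those domains for all integers $L$, so Baire's theorem will finish the proof.

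\emph{Step 1. A horizontal frequency.} Let $A$ be non-affine. We claim that $\supp\,\widehat{\chi_{\Omega_A}}$ contains a point $\xi_0\neq0$ with last coordinate $0$. Since $A$ is not a polynomial, there is $\psi_1$ with $\widehat{\psi_1}\in C_c^\infty(\R^{d-1}\setminus\{0\})$ and $\int A\psi_1\neq0$. Take $\psi_2$ with $\widehat{\psi_2}\in C^\infty_c(-1,1)$ and $\psi_2(0)=1$. As $\int\psi_1=0$,
$$\int_{\Omega_A}\psi_1(x')\,\psi_2(x_d/r)\,dx=-\int\psi_1(x')\int_0^{A(x')}\psi_2(t/r)\,dt\,dx'\xrightarrow{r\to\infty}-\int A\psi_1\neq0.$$
The test function has spectrum in $\supp\,\widehat{\psi_1}\times[-1/r,1/r]$. Since $\supp\,\widehat{\chi_{\Omega_A}}$ is closed and symmetric, the claim follows.

Let $\mathcal C=\{x_d>2L|x'|\}$ and $\phi(\xi)=\xi_d/(\xi\cdot\xi_0)$. The function $\phi$ is even and homogeneous of degree $0$, and $\nabla\phi(\xi_0)=(0,|\xi_0|^{-2})\in\mathcal C$. By the claim there is a Schwartz function $\psi$ with $\int_{\Omega_A}\psi\neq0$ whose spectrum lies in a closed ball around $\xi_0$ on which $\xi\cdot\xi_0>0$ and $\nabla\phi\in\mathcal C$. Choose the neighborhood $\mathcal F$ so that
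\begin{equation}\label{eqF}
\mathcal C\subset\Omega\qquad\mbox{and}\qquad\Big|\int_\Omega\psi\Big|\geq c_0>0\qquad\mbox{for all }\Omega\in\mathcal F.
\end{equation}

\emph{Step 2. The perturbation.} Take a real $\vartheta\in\mathcal E$ equal to $1$ on $\supp\,\widehat\psi$ and vanishing near $\{\xi\cdot\xi_0=0\}$. Given $m\in\mathcal E$ and an integer $N>d$, let $T$ and $T_\lambda$ have symbols $m$ and
$$m_\lambda=m+2\lambda^{-N-1}\vartheta\cos(2\pi\lambda\phi).$$
Then $m_\lambda\to m$ in $C^N(S^{d-1})$ as $\lambda\to\infty$. Since $N$ is arbitrary, it suffices to show that $m_\lambda\notin\mathcal E(\mathcal F)$ for large $\lambda$.

Define $u_\lambda$ by $\widehat{u_\lambda}=e^{-2\pi i\lambda\phi}\,\widehat\psi$, so that
\begin{equation}\label{eqTu}
T_\lambda u_\lambda=Tu_\lambda+\lambda^{-N-1}(\psi+u_{2\lambda}).
\end{equation}
For $x\notin\mathcal C$ and $\xi\in\supp\,\widehat\psi$ we have $|x-\lambda\nabla\phi(\xi)|\gtrsim|x|+\lambda$. Repeated integration by parts in $\xi$ gives
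\begin{equation}\label{eqdecay}
|u_\lambda(x)|+|u_{2\lambda}(x)|+|Tu_\lambda(x)|\leq C_k(|x|+\lambda)^{-k}\qquad\mbox{for }x\notin\mathcal C\mbox{ and all }k.
\end{equation}
These three functions have integral zero. So their integrals over any $\Omega\in\mathcal F$ are $O(\lambda^{-N-2})$. By \eqref{eqF} and \eqref{eqTu},
$$\Big|\int u_\lambda\,T_\lambda\chi_\Omega\Big|=\Big|\int_\Omega T_\lambda u_\lambda\Big|\geq c_0\lambda^{-N-1}-C\lambda^{-N-2}.$$
Suppose now that $T_\lambda\chi_\Omega$ is constant in $\Omega$, and normalize it to vanish there. Its $BMO$ norm is bounded independently of $\lambda$ and $\Omega$, by the H\"ormander-Mikhlin theorem. Thus $\int|T_\lambda\chi_\Omega|(1+|x|)^{-d-1}dx\leq C$, and \eqref{eqdecay} shows that the left-hand side above is $O(\lambda^{-N-2})$. This is impossible for large $\lambda$.
\end{proof}

\section{Carleson measures}\label{seccarleson}
From now on $1<p<\infty$, and we require in \eqref{eqab} that $a'>n-1/p$.

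It is enough to test Carleson conditions on positive potentials. Let $J=J_n+(1+|x|^2)^{-d}$, where $J_n$ is the Bessel kernel of order $n$. We call \emph{potential} any function $U=J*g$ with $0\leq g\in L^p(\R^d)$, $g\neq0$. By Calder\'on's theorem (see \cite[Chapter 1]{ah}), $\norm{U}_{W^{n,p}}\lesssim\norm g_p$, and every nonzero $f\in W^{n,p}(\R^d)$ satisfies $|f|\leq U$ for some potential with $\norm g_p\lesssim\norm f_{W^{n,p}}$.

The kernel $J$ is radially decreasing and $J(x/2)\lesssim J(x)$. In particular, the composition of a potential with a bilipschitz map is comparable to a potential, with comparable $\norm g_p$. Near the origin $J$ is comparable to $|x|^{n-d}$, $\log(2/|x|)$ or $1$, according as $n<d$, $n=d$ or $n>d$. So for $r\lesssim1$ we have $\fint_{B(x,r)}J\lesssim J(x)$ for all $x$, and $J(x)\lesssim J(r)+r^{n-1}|x|^{1-d}$ for $|x|\leq r$. Consequently, if $|x-y|\leq r\lesssim1$, then
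\begin{equation}\label{eqA1}
\fint_{B(x,r)}U\lesssim U(y)\qquad\mbox{and}\qquad U(x)\lesssim U(y)+r^{n-1}\int_{B(x,2r)}\frac{g(z)\,dz}{|x-z|^{d-1}}.
\end{equation}

Let $\Omega_A$ be a special Lipschitz domain with $A(0)=0$. We write
$$U_Q=\fint_{W_Q}U,\qquad\norm e_U^p=\sum_{\ell(Q)\leq1}e(Q)^p\,\ell(Q)^{d-np}\,U_Q^p.$$
By \eqref{eqA1}, $U_Q\lesssim U(y)$ whenever $\dist(y,W_Q)\lesssim\ell(Q)\leq1$.

\begin{lemma}\label{lembounded}
If $0\leq e\lesssim1$ and $U=J*g$ is a potential, then
$$\sum_{\ell(Q)\leq1}\left(\frac{\KK'e(Q)+\ell(Q)^{a'}}{\ell(Q)^n}\right)^p\int_{W_Q}U^p\lesssim\norm e_U^p+\norm g_p^p.$$
\end{lemma}
\begin{proof}
Set $\bar e(R)=1$ if $\ell(R)=1$, and for $\ell(R)<1$ let
$$\bar e(R)=\sum_{S\subset3R,\ \ell(S)\leq\ell(R)}\left(\frac{\ell(S)}{\ell(R)}\right)^{d-1+b'}e(S)\lesssim1.$$
Grouping the cubes $S$ according to $\Dist(Q,S)$, we get
$$\KK'e(Q)+\ell(Q)^{a'}\lesssim\sum_{R\supset Q,\ \ell(R)\leq1}\left(\frac{\ell(Q)}{\ell(R)}\right)^{a'}\bar e(R).$$
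Choose $\theta$ with $(n-a')p<\theta<1$, and let $\mathbf{Sh}(R)=\bigcup_{Q\subset R}W_Q$. By H\"older's inequality, the sum in the statement is at most a constant times
\begin{equation}\label{eqshadow}
\sum_{\ell(R)\leq1}\frac{\bar e(R)^p}{\ell(R)^{np}}\int_{\mathbf{Sh}(R)}\left(\frac{\ell(R)}{\delta(x)}\right)^\theta U(x)^p\,dx.
\end{equation}
Let $B_R$ be a ball of radius $C\ell(R)$ centered in $W_R$, and fix $0<\nu<p-1$. By \eqref{eqA1}, H\"older's inequality and \eqref{eqdelta}, for $x\in\mathbf{Sh}(R)$,
$$U(x)^p\lesssim U_R^p+\ell(R)^{np-1}\int_{B_R}\left(\frac{\delta(z)}{\ell(R)}\right)^\nu\frac{g(z)^p}{|x-z|^{d-1}}\,dz.$$
Integrating in $x$ with \eqref{eqdelta}, and using $\bar e\lesssim1$ in the second term, we bound \eqref{eqshadow} by a constant times
$$\sum_{\ell(R)\leq1}\bar e(R)^p\,\ell(R)^{d-np}\,U_R^p+\int g(z)^p\sum_{R:\,z\in B_R}\left(\frac{\delta(z)}{\ell(R)}\right)^\nu dz.$$
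The inner sum in the last term is bounded, since it contains boundedly many cubes of each size, all with $\ell(R)\gtrsim\delta(z)$. In the first term, the cubes with $\ell(R)=1$ contribute at most $\norm U_p^p\lesssim\norm g_p^p$. For the others we apply Jensen's inequality to $\bar e(R)$ and use $U_R\lesssim U_S$. This yields
$$\sum_{\ell(S)\leq1}e(S)^p\,\ell(S)^{d-np}\,U_S^p\sum_{R:\,S\subset3R,\ \ell(R)\geq\ell(S)}\left(\frac{\ell(S)}{\ell(R)}\right)^{np-1+b'}\lesssim\norm e_U^p.\qedhere$$
\end{proof}

Next we localize. Let $V\subset\R^{d-1}$ be a ball centered at $0$ of radius at most $1/2$. Put $1_V(Q)=1$ if $Q\subset V$ and $1_V(Q)=0$ otherwise. If $Q\subset\frac12V$ and $S\not\subset V$, then $\Dist(Q,S)\geq c_V$, so \eqref{eqcount} gives
\begin{equation}\label{eqtail}
\KK'(1-1_V)(Q)\leq C_V\,\ell(Q)^{a'}\qquad\mbox{for }Q\subset\tfrac12V.
\end{equation}
Define the weight
$$\mathfrak b(x)=1+\frac{\KK\beta(Q)}{\ell(Q)^n}\qquad\mbox{for }x\in W_Q.$$
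Since $\KK\beta\leq\KK'\beta$, Lemma \ref{lembounded} and \eqref{eqtail} imply
\begin{equation}\label{eqweight}
\sum_{Q\subset\frac12V}\int_{W_Q}(\mathfrak b\,U)^p\lesssim\norm{\beta1_V}_U^p+\norm g_p^p.
\end{equation}

\begin{lemma}\label{lemmult}
There is a bump function $\varphi$, equal to $1$ near $0$, such that $\varphi\nabla A$ is a multiplier of $B^{n-1/p}_{p,p}(\R^{d-1})$ if and only if, for some $V$,
\begin{equation}\label{eqcarleson}
\sum_{Q\subset V}\beta(Q)^p\,\ell(Q)^{d-np}\,U_Q^p\leq C\norm g_p^p\qquad\mbox{for all potentials }U=J*g.
\end{equation}
Similarly, $\varphi\nabla A\in B^{n-1/p}_{p,p}(\R^{d-1})$ for some $\varphi$ if and only if $\sum_{Q\subset V}\beta(Q)^p\ell(Q)^{d-np}<\infty$ for some $V$.
\end{lemma}
\begin{proof}
Let $\omega(x',t)=(x',t+A(x'))$. This bilipschitz map preserves volume and sends $Q\times(\ell(Q),2\ell(Q)]$ to $W_Q$.

Suppose that $\varphi\nabla A$ is a multiplier, and let $G$ be the extension given by Theorem \ref{theoms}. Take $V$ so small that $\varphi=1$ on $3Q$ for all $Q\subset V$. The averaged Taylor polynomials on $3Q$, taken with a smooth weight, are $L^1$-bounded projections which commute with differentiation. So the Poincar\'e inequality and the $L^1$ trace inequality give
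$$\beta(Q)\lesssim\inf_{\vec P\in(\mathcal P^{n-1})^{d-1}}\fint_{3Q}|\nabla A-\vec P|\lesssim\ell(Q)^n\fint_{3Q\times(0,\ell(Q))}|\nabla^nG|.$$
On the last box $U_Q\lesssim U\circ\omega$. Hence $\beta(Q)\ell(Q)^{-n}U_Q\lesssim M\big((U\circ\omega)\nabla^nG\big)$ on $Q\times(\ell(Q),2\ell(Q)]$. These sets are disjoint, so the maximal theorem and Theorem \ref{theoms} give \eqref{eqcarleson}.

Conversely, assume \eqref{eqcarleson}. Let $G(x',t)=\phi_t*\nabla A(x')$, where $\phi$ is a mollifier supported in $B(0,1/2)$. Then $|\nabla^jG|\lesssim t^{-j}$ for $j\geq0$. If $P\in\mathcal P^n$, then $\phi_t*\nabla P(x')$ is a polynomial in $(x',t)$ of degree less than $n$. Therefore $|\nabla^nG|\lesssim\beta(Q)\ell(Q)^{-n}\lesssim\mathfrak b\circ\omega$ on $Q\times(\ell(Q),2\ell(Q)]$. For $j<n$ and $\ell(Q)\leq1$, integrating vertically from the height $t=2$, we get on the same set
$$|\nabla^jG|\lesssim1+\sum_{R\supset Q,\ \ell(R)\leq1}\beta(R)\,\ell(R)^{1-n}\lesssim\mathfrak b\circ\omega.$$
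Let $\Phi$ be a bump function in $\R^d$, equal to $1$ near $0$ and with small support. By \eqref{eqweight}, $\norm{(U\circ\omega)\nabla^n(\Phi G)}_{L^p(\R^d_+)}\lesssim\norm g_p$ for all potentials. So $\Phi G$ satisfies the condition in Theorem \ref{theoms}, and its trace is $\Phi(\cdot,0)\nabla A$.

For the last assertion, run both arguments with the single potential $J*\chi_{B(0,1)}$, which is comparable to $1$ on bounded sets, and with the trace theorem in place of Theorem \ref{theoms}.
\end{proof}

\section{Proof of Theorems \ref{theoplane}, \ref{theospace} and \ref{theobesov}}\label{secproof}
The next lemma is a pointwise version of the Key Lemma of \cite{pt}. For $|\sigma|=n$ and $|\mu|<n$, let $H_{\sigma,\mu}(z)=(-z)^\mu D^\sigma K(z)/\mu!$, which belongs to $\HH_{n-|\mu|}$.

\begin{lemma}\label{lemtaylor}
Let $\Omega$ be a bounded Lipschitz domain and $f\in W^{n,p}(\R^d)$. Then, almost everywhere in $\Omega$,
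$$D^\sigma T_\Omega f=f\,D^\sigma T\chi_\Omega-\sum_{0<|\mu|<n}D^\mu f\cdot(H_{\sigma,\mu}*\chi_{\Omega^c})+E_\sigma f,\qquad\mbox{with }\norm{E_\sigma f}_{L^p(\Omega)}\lesssim\norm{\nabla^nf}_p.$$
\end{lemma}
\begin{proof}
In $\Omega$ we have $D^\sigma T_\Omega f(x)=TD^\sigma f(x)-\int_{\Omega^c}D^\sigma K(x-y)f(y)\,dy$, and the first term is bounded in $L^p$. Replacing $f$ in the integral by its Taylor polynomial of degree $n-1$ at $x$ produces the explicit terms in the statement, by \eqref{eqderiv}. For almost every $x$, the integral of the absolute value of the Taylor remainder over $B(x,r)$ is at most $Cr^{n+d-1}\int_{B(x,r)}|\nabla^nf(z)||x-z|^{1-d}dz$. Summing over dyadic $r\geq\delta(x)$, the remainder contributes at most a constant times
$$\int_{\R^d}\frac{|\nabla^nf(z)|}{|x-z|^{d-1}\,(|x-z|+\delta(x))}\,dz.$$
This kernel is comparable to its transpose. By \eqref{eqdelta}, its integral against $\delta(z)^{-\theta}$ is $O(\delta(x)^{-\theta})$ for $0<\theta<1$. Schur's test shows that it is bounded in $L^p$.
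\end{proof}

We will also use the interpolation inequality
$$|\nabla^kf(x)|\lesssim r^{-k}\fint_{B(x,r)}|f|+r^{n-k}M(\nabla^nf)(x),\qquad0<k<n,$$
which follows from Sobolev's integral representation (compare Hedberg's inequalities in \cite[Chapter 3]{ah}). Suppose that $|f|\leq U$, and let $t\geq1$ and $0<\eta\leq1$. Choosing $r=\min\{1,\eta^{-1}t^{-1/n}\}$ and using \eqref{eqA1}, we get
\begin{equation}\label{eqhedberg}
t^{1-k/n}\,|\nabla^kf|\leq C\eta\,t\,U+C_\eta\big(U+M(\nabla^nf)\big).
\end{equation}

By Propositions \ref{propoflat}, \ref{propoplane} and \ref{propogeneric}, the three theorems follow from the next result. The last assertion of Theorem \ref{theobesov} holds because, for $np>d$, the Sobolev embedding shows that b) is equivalent to $T\chi_\Omega\in W^{n,p}(\Omega)$.

\begin{theorem}
Let $\Omega$ be a bounded $L$-Lipschitz domain and $T$ an even Calder\'on-Zygmund operator. Then c) implies a) and b), and $T\chi_\Omega\in W^{n,p}(\Omega)$ if $\Omega$ is of class $B^{n,p}$. If $T$ is $L$-rigid, then each of a) and b) implies c), and $T\chi_\Omega\in W^{n,p}(\Omega)$ implies that $\Omega$ is of class $B^{n,p}$.
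\end{theorem}
\begin{proof}
Fix a window $\Omega\cap B(0,R)=\Omega_A\cap B(0,R)$. The symbols $W_Q$, $\alpha$, $\beta$ and $\mathfrak b$ refer to $\Omega_A$. We always take $V$ so small that $W_Q\subset B(0,R/2)$ for $Q\subset V$. On these regions $H_{\sigma,\mu}*\chi_{\Omega^c}$ and $H_{\sigma,\mu}*\chi_{\Omega_A^c}$ differ by a bounded function. So Lemma \ref{lemupper} gives
\begin{equation}\label{eqpointwise}
|\nabla^nT\chi_\Omega|\lesssim\mathfrak b\qquad\mbox{and}\qquad|H_{\sigma,\mu}*\chi_{\Omega^c}|\lesssim\mathfrak b^{1-|\mu|/n}.
\end{equation}
Let $f\in W^{n,p}(\R^d)$ and $|f|\leq U=J*g$. By Lemma \ref{lemtaylor}, \eqref{eqpointwise} and \eqref{eqhedberg} with $t=\mathfrak b(x)$, on the same regions we have
\begin{equation}\label{eqmain}
\big|\nabla^nT_\Omega f-f\,\nabla^nT\chi_\Omega\big|\leq C\eta\,\mathfrak b\,U+F_\eta,\qquad\mbox{where }\norm{F_\eta}_p\leq C_\eta\big(\norm f_{W^{n,p}}+\norm g_p\big).
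\end{equation}

\emph{Sufficiency.} Assume c), and choose the window and $V$ so that \eqref{eqcarleson} holds. Given $f\in W^{n,p}(\Omega)$, extend it to $\R^d$ and take $U\geq|f|$ with $\norm g_p\lesssim\norm f_{W^{n,p}(\Omega)}$. By \eqref{eqpointwise}, \eqref{eqmain} with $\eta=1$, and \eqref{eqweight},
$$\sum_{Q\subset\frac12V}\int_{W_Q}\big(|f\,\nabla^nT\chi_\Omega|^p+|\nabla^nT_\Omega f|^p\big)\lesssim\norm f_{W^{n,p}(\Omega)}^p.$$
These regions cover the part of $\Omega$ near the origin, so finitely many windows cover a neighborhood of $\partial\Omega$ in $\Omega$. In the rest of $\Omega$ the coefficients in Lemma \ref{lemtaylor} are bounded. As $T$ is bounded in $L^p$, we obtain a) and b). If $\Omega$ is only of class $B^{n,p}$, then \eqref{eqpointwise} and \eqref{eqweight} with $U=J*\chi_{B(0,1)}$ give $T\chi_\Omega\in W^{n,p}(\Omega)$.

\emph{Necessity.} Let $T$ be $L$-rigid, take any window with Lipschitz constant at most $L$, and fix a potential $U=J*g$. Assuming a), apply \eqref{eqmain} to $f=U$. We find that
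\begin{equation}\label{eqnec}
U\,|\nabla^nT\chi_{\Omega_A}|\leq F+C\eta\,\frac{\KK\beta(Q)}{\ell(Q)^n}\,U\qquad\mbox{on }W_Q,\ Q\subset V,
\end{equation}
for some $F\geq0$ with $\norm F_p\leq C_\eta\norm g_p$. Assuming b), the same holds without the last term. Define the bounded sequence
$$e(Q)=1_V(Q)\,\min\Big\{1,\ \ell(Q)^n\fint_{W_Q}\frac FU\Big\}.$$
Since $U_Q\lesssim U$ on $W_Q$, Jensen's inequality gives $\norm e_U\lesssim\norm F_p$. Divide \eqref{eqnec} by $U$, average over $W_Q$, and recall that $\alpha\lesssim1$. We get, for all cubes,
$$\alpha\leq C\,(e+1-1_V)+C\eta\,\KK\beta,$$
with $C$ independent of $\eta$ and $U$. The Key Lemma and Lemma \ref{lemcomp} now yield
$$\KK'\beta\leq C\,\KK'\alpha\leq C\,\KK'(e+1-1_V)+C\eta\,\KK'\beta.$$
We fix $\eta$ small enough to absorb the last term, which is finite for each cube. By \eqref{eqtail},
$$\beta(Q)\lesssim\KK'e(Q)+\ell(Q)^{a'}\qquad\mbox{for }Q\subset\tfrac12V.$$
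Lemma \ref{lembounded} gives $\|\beta1_{\frac12V}\|_U\lesssim\norm e_U+\norm g_p\lesssim\norm g_p$. This is \eqref{eqcarleson}, so c) holds by Lemma \ref{lemmult}.

If we only know that $T\chi_\Omega\in W^{n,p}(\Omega)$, then \eqref{eqnec} holds for $U=J*\chi_{B(0,1)}$, without the last term. The same argument shows that $\Omega$ is of class $B^{n,p}$.
\end{proof}

Since rigid operators exist, the proof also shows that the conditions defining $M^{n,p}$ and $B^{n,p}$ do not depend on the choice of the windows.

\section{Final remarks}\label{secfinal}
\begin{rem}\label{remodd}
Let $T$ have a smooth homogeneous symbol $m$ of degree $0$, not necessarily even, and let $\Omega$ be a bounded $C^1$ domain with unit normal $N$. Comparing $\Omega$ with its tangent half-spaces in \eqref{eqderiv}, one finds that $t\,|\nabla T\chi_\Omega(x-tN(x))|$ converges as $t\to0^+$, uniformly in $x\in\partial\Omega$, to a fixed positive multiple of $|m(N(x))-m(-N(x))|$. Every direction is a normal direction, and $1/\delta$ is not integrable near any boundary point. So $T\chi_\Omega\in W^{1,1}(\Omega)$ forces $m$ to be even.
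\end{rem}

\begin{rem}
The proofs of the Key Lemma and of the results in Section \ref{secproof} apply without change to vector-valued symbols. The nondegeneracy condition is the right one for the Key Lemma: by Proposition \ref{propoflat}, without it the Key Lemma fails for some domains with arbitrarily small Lipschitz constant.
\end{rem}

\begin{rem}
We have not found all the rigid operators. In the plane, analytic kernels are rigid, while kernels which vanish on an open cone are not, by the argument of Example \ref{excounter}. We do not know whether the latter is the only obstruction. For $d\geq3$ we do not know whether every nondegenerate real analytic kernel is rigid. A positive answer would extend Theorem \ref{theoplane} to those kernels in all dimensions. It would also be natural to look for the corresponding characterization on uniform domains and for fractional smoothness.
\end{rem}

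\end{document}
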